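\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\sub}{\subset}
\newcommand{\ot}{\otimes}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
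\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}

\title[Multiplicity one for unipotent groups]{The multiplicity one problem for unipotent groups over a function field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moore proved that for a unipotent group $U$ over a number field $F$ the representation $L^2(U(F)\backslash U(\A))$ is multiplicity free.
We show that this is false over every global function field: the multiplicities are unbounded already for a split group of dimension $5$ and class $2$.
We also decide the question for the maximal unipotent subgroups in the four classical series. For a given series, multiplicity one holds in all ranks
if and only if the characteristic is good.
\end{abstract}

\maketitle

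\section{Introduction}

Let $U$ be a unipotent group over a global field $F$ with the ring of adeles $\A$. The quotient $[U]=U(F)\backslash U(\A)$ is compact, so $L^2([U])$
is a direct sum of irreducible representations $\pi$ of $U(\A)$ with finite multiplicities $m(\pi)$. A classical theorem of Moore \cite{Moore} says that
for a number field $F$ all these multiplicities are equal to $1$. It contains the uniqueness of the theta functional for the Heisenberg group, and it is closely related to
the multiplicity formulas for compact nilmanifolds (see \cite{Howe}, \cite{Rich}).

Here we ask whether Moore's theorem remains true when $F$ is the function field of a curve over a finite field of characteristic $p$.
Moore's proof is based on the orbit method, and it applies to the exponential of a nilpotent Lie algebra over $F$ of class less than $p$.
This leaves out two kinds of groups: those of large class, such as the group of unitriangular $n\times n$ matrices with $n>p$, and those whose
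commutator involves the Frobenius map. To our knowledge, the question has not been answered for either kind.

We show that the answer is negative for every $F$. Namely, for each $p$ we give a split unipotent group of dimension $5$ and class $2$, defined over $\F_p$,
for which the multiplicities $m(\pi)$ are unbounded over every global field of characteristic $p$ (see Theorem \ref{class-two-thm}).
The relevant multiplicities are the orders of the groups measuring the failure of the Hasse principle for the equations
$$x^p-x+t(y^p-y)^p=\alpha,$$
and we prove that along a suitable sequence of $t\in F$ these orders grow at least as a positive power of the height of $t$ (see Proposition \ref{Sha-prop}).

The unipotent groups that occur in Fourier expansions of automorphic forms are the unipotent radicals of parabolic subgroups.
We prove that multiplicity one holds for all such radicals in $\GL_n$ in any characteristic, and in symplectic, orthogonal and unitary groups in any odd characteristic,
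with no restriction on the rank (see Theorem \ref{mult-one-thm} and Corollary \ref{radical-cor}).
In contrast, for $p=2$ and large $n$, the maximal unipotent subgroups of $\Sp_{2n}$, $\SO_{2n+1}$ and $\SO_{2n}$ have unbounded multiplicities (see Theorem \ref{char2-thm}).
Thus, for each classical series the dividing line is between good and bad characteristic (see Corollary \ref{main-cor}).

The closest earlier results concern finite and local fields. Halasi \cite{Halasi} proved Gutkin's conjecture that the irreducible representations of a finite algebra group
are induced from characters of algebra subgroups. Boyarchenko \cite{Boy} extended this to local fields, and Andr\'e \cite{Andre} treated finite algebras with involution.
Our positive result rests on the commutator argument of \cite{Halasi} and \cite{Boy}, which we adapt to algebras with involution and combine with Kirillov's induction in codimension one \cite{Kir}.
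The group in Theorem \ref{class-two-thm} is modeled on the fake Heisenberg groups of \cite{BD}. The special behavior of the maximal unipotent subgroup of $\Sp_4$ over a finite field of characteristic $2$
is discussed in \cite{Lus}. For the arithmetic of unipotent groups in characteristic $p$, including the failure of the Hasse principle, see \cite{Oest} and \cite{Ros}. The estimate that we need is proved directly.

Here is the plan of the paper. In Sec.\ \ref{orbit-sec} we decompose $L^2([U])$ according to the orbits of characters of a normal subgroup, and compute certain multiplicities for semidirect products.
In Sec.\ \ref{alg-sec} we prove multiplicity one for groups associated with nilpotent algebras. Sec.\ \ref{unb-sec} is devoted to the counterexamples. We analyze the above equation locally in Sec.\ \ref{local-sec}
and globally in Sec.\ \ref{global-sec}, and then deduce the results on unbounded multiplicities in Sections \ref{class-two-sec} and \ref{char2-sec}.

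\medskip

\noindent{\it Conventions.}
From now on $F$ is a global field of characteristic $p$ with the field of constants $\F_q$, and $\psi$ is a fixed nontrivial character of $\A/F$.
Unipotent groups are smooth, connected and split over $F$. Stabilizers, which need not be of this kind, are considered only as subgroups of $U(\A)$ or $U(F)$.
Characters and representations are unitary. All the locally compact groups below are nilpotent, hence unimodular.
We write $(g,h)=ghg^{-1}h^{-1}$ and $\wp(x)=x^p-x$.

\section{Orbit decomposition for unipotent groups}\label{orbit-sec}

\subsection{Recollections on Mackey theory}\label{Mackey-sec}

We will use the following form of Mackey's theorem \cite{Mackey}. Let $G$ be a second countable locally compact group, $N\sub G$ a closed abelian normal subgroup,
and $\chi$ a character of $N$ whose $G$-orbit is closed. Denote by $G_\chi$ the stabilizer of $\chi$. Then the functor $\Ind_{G_\chi}^G$ is fully faithful on the representations of $G_\chi$ in which $N$ acts by $\chi$.
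In particular, it preserves irreducibility and multiplicities. Representations obtained in this way from different orbits are disjoint.

Now let $N$ be a normal subgroup of a unipotent group $U$, and let $\chi$ be a character of $N(\A)$ trivial on $N(F)$. We extend $\chi$ to $U(F)_\chi N(\A)$ so that it is trivial on $U(F)_\chi$.
Let $L_\chi\sub L^2([U])$ be the subrepresentation consisting of $\phi$ such that for almost all $g$ the function $n\mapsto \phi(ng)$ on $[N]$ lies in the closed span of the $U(F)$-conjugates of $\chi$.
The following description of $L_\chi$ is standard.

\begin{lemma}\label{Fourier-lem}
One has $L_\chi\simeq \Ind_{U(F)_\chi N(\A)}^{U(\A)}\chi$.
\end{lemma}

\begin{proof}
Set $\phi_\chi(g)=\int_{[N]}\phi(ng)\ov{\chi(n)}\,dn$, where $[N]$ has volume $1$. For $\gamma\in U(F)$, the Fourier coefficient of $\phi$ with respect to the character $n\mapsto\chi(\gamma n\gamma^{-1})$
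is $\phi_\chi(\gamma g)$. Hence, for $\phi\in L_\chi$ we have
$$\int_{[N]}|\phi(ng)|^2dn=\sum_{\gamma\in U(F)_\chi\backslash U(F)}|\phi_\chi(\gamma g)|^2.$$
Integrating over $U(F)N(\A)\backslash U(\A)$, we see that $\phi\mapsto\phi_\chi$ is an isometry into the induced representation.
A continuous vector $f$ of the latter with compact support modulo $U(F)_\chi N(\A)$ is the image of $\sum_\gamma f(\gamma g)$, so this isometry is surjective.
\end{proof}

\subsection{Semidirect products}

Assume that $U=N\rtimes H$, where $N$ is commutative. Let $X$ be the group of characters of $N(\A)$, and let $X_F\sub X$ be the subgroup of characters trivial on $N(F)$.
Since $[N]$ is compact, $X_F$ is discrete and closed. For $\eta\in X_F$ we set
$$\pi_\eta=\Ind_{N(\A)H(\A)_\eta}^{U(\A)}(\eta\ot 1).$$

\begin{prop}\label{semidirect-prop}
The representation $\pi_\eta$ is irreducible, and $m(\pi_\eta)$ is equal to the number of $H(F)$-orbits in $X_F\cap H(\A)\eta$.
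\end{prop}

\begin{proof}
Write $H(\A)=K\cdot H(F)$ with $K$ compact. The set $H(F)\eta\sub X_F$ is closed in $X$, hence so is the orbit $H(\A)\eta=K\cdot H(F)\eta$. Thus, Mackey's theorem applies, and $\pi_\eta$ is irreducible.

The set $H(F)H(\A)_\eta$ is the preimage of $H(F)\eta$ under $h\mapsto h\eta$, so it is closed in $H(\A)$. Its image in $[H]$ is then a compact $H(\A)_\eta$-orbit.
Therefore, $H(F)_\eta\backslash H(\A)_\eta$ is compact, and the trivial representation occurs exactly once in $L^2(H(F)_\eta\backslash H(\A)_\eta)$.

By Lemma \ref{Fourier-lem} and induction in stages,
$$L^2([U])\simeq\bigoplus_{\eta'\in H(F)\backslash X_F}\Ind_{N(\A)H(\A)_{\eta'}}^{U(\A)}\bigl(\eta'\ot L^2(H(F)_{\eta'}\backslash H(\A)_{\eta'})\bigr).$$
If $\eta'\notin H(\A)\eta$ then the corresponding summand does not contain $\pi_\eta$. If $\eta'\in H(\A)\eta$ then $\pi_{\eta'}\simeq\pi_\eta$, and the summand contains it exactly once.
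\end{proof}

\begin{remark}\label{quot-rem}
Let $U\to U'$ be a homomorphism of unipotent groups which is surjective on $\A$-points. Then the pull-back embeds $L^2([U'])$ into $L^2([U])$ and preserves irreducibility.
So if the multiplicities are unbounded for $U'$, they are unbounded for $U$.
\end{remark}

\section{Groups associated with nilpotent algebras}\label{alg-sec}

\subsection{Setup}\label{setup-sec}

Let $J$ be a finite-dimensional nilpotent associative $F$-algebra. We consider two situations simultaneously.
\begin{itemize}
\item[(L)] The characteristic is arbitrary, $U=1+J$, $\fu=J$, and $c(x)=1+x$.
\item[(I)] The characteristic is odd, $J$ has an $F$-linear anti-involution $*$,
$$U=\{g\in 1+J \ |\ gg^*=1\}, \qquad \fu=\{x\in J\ |\ x^*=-x\},$$
and $c(x)=(1+x/2)(1-x/2)^{-1}$ is the Cayley transform.
\end{itemize}
In both cases $c$ is an isomorphism of varieties $\fu\to U$. In case (I), replacing $J$ by the subalgebra generated by $\fu$ does not change $\fu$ or $U$.
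So we will always assume that $J$ is generated by $\fu$.

Set $\fu_m=\fu\cap J^m$ and $U_m=c(\fu_m)=U\cap(1+J^m)$. Then $U_1=U$ and $(U_i,U_j)\sub U_{i+j}$. For any commutative $F$-algebra $R$ the map $c$ induces an isomorphism of groups
$(\fu_m/\fu_{m+1})\ot R\simeq U_m(R)/U_{m+1}(R)$.

\subsection{Commutators}

In case (L) the next lemma goes back to Halasi \cite{Halasi} (see also \cite{Boy}). We follow his method of lifting to a free algebra in characteristic zero, which also works in case (I).

\begin{lemma}\label{comm-lem}
Let $R$ be a commutative $F$-algebra, let $m\ge 2$, and let $D$ be the subgroup generated by the commutators $(g,h)$ with $g\in U(R)$, $h\in U_m(R)$.

\noindent
(i) For $g\in U_2(R)$ and $h\in U_{m-1}(R)$, one has $(g,h)\in D$.

\noindent
(ii) For $x\in\fu\ot R$, $y\in \fu_{m-1}\ot R$ and $\lambda\in R$, one has
$$(c(\lambda x),c(y))\cdot (c(x),c(\lambda y))^{-1}\in D.$$
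\end{lemma}

\begin{proof}
Choose a surjection $\wt R\to R$, where $\wt R$ is a polynomial ring over $\Z$ in case (L), and over $\Z[1/2]$ in case (I). Suppose that $J^r=0$. Let $\wt J$ be the free nonunital associative $\wt R$-algebra
on generators $x_i$ indexed by a basis of $\fu$, modulo words of length $\ge r$. In case (I) we equip it with the anti-involution such that $x_i^*=-x_i$.
Define $\wt\fu_m$ and $\wt U_m$ as above. The natural surjection $\wt J\to J\ot R$ maps $\wt\fu_m$ onto $\fu_m\ot R$ (in case (I) because $2$ is invertible).
Hence, it suffices to prove the assertions for $\wt J$. Let $\wt D$ be the corresponding subgroup.

By the Campbell--Hausdorff formula, the logarithm defines a homomorphism
$$\tau:1+\wt J\to (\wt J/[\wt J,\wt J])\ot\Q,$$
where $[\wt J,\wt J]$ is the span of additive commutators. The elements in (i) and (ii) are products of commutators, so they are killed by $\tau$. They also lie in $\wt U_{m+1}$; for (ii) this follows from $[\lambda x,y]=[x,\lambda y]$.
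Thus, it is enough to show that $\wt U_k\cap\ker\tau\sub\wt D$ for all $k\ge m+1$. We use descending induction on $k$, the case $k\ge r$ being trivial.

Let $g\in \wt U_k\cap\ker\tau$, and let $a\in\wt\fu$ be the component of $g$ of degree $k$. The module $\wt J/[\wt J,\wt J]$ is free, with a basis given by cyclic words, so it has no torsion.
Therefore, $\tau(g)=0$ implies that $a\in[\wt J,\wt J]$. The submodule $[\wt J,\wt J]$ is spanned by the commutators of words with the generators, so
$$a=\sum_i[x_i,a_i]$$
for some $a_i$ homogeneous of degree $k-1$. In case (I) we have $a^*=-a$ and $[x_i,a_i]^*=[x_i,a_i^*]$, so we can replace $a_i$ by $(a_i-a_i^*)/2$.
Hence, in both cases we can assume that $a_i\in\wt\fu_{k-1}\sub\wt\fu_m$. Now the element $g'=\prod_i(c(x_i),c(a_i))$ belongs to $\wt D$, and $g(g')^{-1}\in\wt U_{k+1}\cap\ker\tau$.
\end{proof}

\subsection{Multiplicity one}

\begin{theorem}\label{mult-one-thm}
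For a group $U$ of type {\rm (L)} or {\rm (I)}, the representation $L^2([U])$ is multiplicity free.
\end{theorem}

\begin{proof}
We argue by induction on $\dim U$. Let $\pi\sub L^2([U])$ be irreducible. If $\pi$ is a character then the $\pi$-isotypic subspace consists of the multiples of this character, so $m(\pi)=1$.
Otherwise, let $m\ge 2$ be minimal such that $U_m(\A)$ acts in $\pi$ by a character $\zeta$. This character is invariant under conjugation by $U(\A)$ and trivial on $U_m(F)$.
All the copies of $\pi$ lie in the subspace $L^2([U])_\zeta$ on which $U_m(\A)$ acts by $\zeta$.

Consider the continuous bimultiplicative pairing $C(g,h)=\zeta((g,h))$ on $U(\A)\times U_{m-1}(\A)$. By Lemma \ref{comm-lem}, applied to $R=\A$, it descends to a pairing between
$(\fu/\fu_2)\ot\A$ and $(\fu_{m-1}/\fu_m)\ot\A$ such that $C(\lambda x,y)=C(x,\lambda y)$ for $\lambda\in\A$. For rational $x$ and $y$, the character $\lambda\mapsto C(\lambda x,y)$ of $\A$ is trivial on $F$,
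so it has the form $\psi(\lambda\beta(x,y))$ with $\beta(x,y)\in F$. It follows that
$$C(x,y)=\psi(\beta(x,y))$$
for an $F$-bilinear form $\beta$ on $\fu/\fu_2\times\fu_{m-1}/\fu_m$. We have $\beta\neq0$, since otherwise $U_{m-1}(\A)$ would act in $\pi$ by scalars, by Schur's lemma.

Choose $y_0\in\fu_{m-1}$ such that the functional $\ell=\beta(\cdot,y_0)$ on $\fu$ is nonzero, and consider the normal subgroups
$$N=c(Fy_0+\fu_m), \qquad H=c(\ker\ell).$$
The group $H$ has codimension $1$ and is of the same type as $U$: it is associated with the subalgebra $\ker\ell+J^2$. The elements $c(\lambda y_0)$, $\lambda\in\A$, commute with each other.
Hence, $\ell(y_0)=0$, so $N\sub H$, and the group $N(\A)/\ker\zeta$ is abelian. In particular, we can extend $\zeta$, first to the closed subgroup $N(F)U_m(\A)$ and then to $N(\A)$,
to get a character $\chi$ of $N(\A)$ trivial on $N(F)$.

Using $y_0$, we identify $N(\A)/U_m(\A)$ with $\A$. The extensions of $\zeta$ to $N(\A)$ are the characters $\chi_a=\chi\cdot\psi(a\,\cdot)$ with $a\in\A$, and $\chi_a$ is trivial on $N(F)$ exactly when $a\in F$.
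By the definition of $\ell$, conjugation by $c(x)$ takes $\chi$ to $\chi_{\ell(x)}$. Thus, the $U(\A)$-orbit of $\chi$ is the closed set of all $\chi_a$, the stabilizer of $\chi$ is $H(\A)$, and the $U(F)$-orbit of $\chi$ consists of $\chi_a$ with $a\in F$.
The Fourier expansion on $\A/F$ now shows that $L^2([U])_\zeta=L_\chi$. So Lemma \ref{Fourier-lem} gives
$$L^2([U])_\zeta\simeq\Ind_{H(F)N(\A)}^{U(\A)}\chi\simeq\Ind_{H(\A)}^{U(\A)}L^2([H])_\chi,$$
where $L^2([H])_\chi$ is the subspace on which $N(\A)$ acts by $\chi$. This subspace is multiplicity free by the induction assumption.
By Mackey's theorem for the group $U(\A)/\ker\zeta$, the induced representation is also multiplicity free.
\end{proof}

\begin{cor}\label{radical-cor}
Let $U$ be the unipotent radical of a parabolic subgroup of $G$, where either $G=\GL_n$, or $p$ is odd and $G$ is a symplectic, special orthogonal or unitary group over $F$.
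Then $L^2([U])$ is multiplicity free.
\end{cor}

\begin{proof}
The parabolic subgroup is the stabilizer of a flag $(V_i)$ in the standard representation, which in the second case can be taken to be self-dual. Let $J$ be the algebra of endomorphisms sending each $V_i$ to $V_{i-1}$.
In the first case $U=1+J$. In the second case $J$ is stable under taking the adjoint, and $U$ is the corresponding group of type (I).
\end{proof}

\section{Groups with unbounded multiplicities}\label{unb-sec}

For $t\in F$ we consider the additive polynomials
$$\theta(y)=t\,\wp(y)^p, \qquad \Phi_t(x,y)=\wp(x)+\theta(y),$$
and the abelian group
$$\Sh(t)=\bigl(F\cap\Phi_t(\A^2)\bigr)/\Phi_t(F^2).$$
Here and below $\Phi_t(R^2)$ denotes the set of values $\Phi_t(x,y)$ with $x,y\in R$.

We choose $t$ in the following way. Fix $T\in F$ with $dT\ne0$. Let $\Sigma$ be the finite set consisting of the poles of $T$ and of the zeros of $dT$.
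Fix a place $\infty\notin\Sigma$, and denote by $q_\infty$ the order of its residue field. For every sufficiently large $M$ prime to $p$, the Riemann--Roch theorem gives an element $s\in F$
with a pole of order exactly $M$ at $\infty$ and no other poles. We set
\begin{equation}\label{t-eq}
t=t_M=T+s^p.
\end{equation}
Note that $dt=dT$ does not depend on $M$.

\subsection{Local picture}\label{local-sec}

For a place $v$ we denote by $\fm_v\sub\OO_v\sub F_v$ the maximal ideal and the ring of integers in the completion, and by $v(\cdot)$ the order of a function or of a differential.
Set $n_v=\max(0,-v(T))$, so that $v(t)\ge -n_v$ for $v\neq\infty$. Consider the subgroups
$$Y_v=\{y\in F_v\ |\ \theta(y)\in\wp(F_v)\}.$$

\begin{lemma}\label{local-lem}
(i) For $v\notin\Sigma\cup\{\infty\}$, one has $Y_v\sub\OO_v$.

\noindent
(ii) For $v\in\Sigma$, the subgroup $Y_v$ lies in a fractional ideal independent of $M$.

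\noindent
(iii) The image of $Y_\infty$ in $F_\infty/\fm_\infty^M$ has at most $q_\infty^{M/p+2}$ elements.
\end{lemma}

\begin{proof}
Let $y\in Y_v$. Set $z=\wp(y)$ and write $tz^p=\wp(x)$. Differentiating, we get
\begin{equation}\label{diff-eq}
z^p\,dT=-dx.
\end{equation}
Recall that $v(dx)\ge v(x)-1$, with equality if $p\nmid v(x)$.

\noindent
(i), (ii) Suppose that $v\ne\infty$ and $v(y)<0$. Then $v(z)=-j$, where $j=-pv(y)\ge p$. Since $v(\wp(x))\ge -n_v-pj$, we have $v(x)\ge -j-n_v/p$. Hence, \eqref{diff-eq} gives
$$(p-1)j\le v(dT)+n_v/p+1.$$
This bounds $j$ independently of $M$. For $v\notin\Sigma$ the right-hand side is $1$, while the left-hand side is at least $2$, so in this case $y$ cannot have a pole.

\noindent
(iii) Let $v=\infty$, so that $v(t)=-pM$ and $v(dT)=0$. If $v(y)=j$ with $0<j<M$, then $v(z)=j$ and $v(x)=j-M<0$. By \eqref{diff-eq}, the differential $dx$ is regular, which forces $j\equiv M \bmod p$.
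There are at most $M/p$ such $j$.

If $v(y)=-k<0$, then $v(z)=-pk$, and $v(x)=-M-pk$ is prime to $p$. So \eqref{diff-eq} gives $-p^2k=-M-pk-1$, which holds for at most one $k$.

Taking into account the case $v(y)=0$, we see that the nonzero elements in the image of $Y_\infty$ have at most $M/p+2$ distinct valuations. The assertion follows by considering the filtration by powers of $\fm_\infty$.
\end{proof}

\subsection{Global picture}\label{global-sec}

\begin{prop}\label{Sha-prop}
As $M\to\infty$ through integers prime to $p$, one has
$$|\Sh(t_M)|\ge q_\infty^{(1-1/p-o(1))M}.$$
\end{prop}

\begin{proof}
Let $\hat\OO=\prod_v\OO_v$, and let $\LL=\prod_v\LL_v\sub\hat\OO$ be the open subgroup with $\LL_\infty=\fm_\infty^M$ and $\LL_v=\fm_v^{n_v}$ for $v\ne\infty$. Then $\theta(\LL)\sub\hat\OO$. Set
$$\Lambda=\wp(\hat\OO)+\theta(\LL)=\prod_v\bigl(\wp(\OO_v)+\theta(\LL_v)\bigr)\sub\hat\OO.$$

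We first estimate the index of $\Lambda$. By Hensel's lemma, $\wp(\OO_v)$ is the kernel of the map $\Tr:\OO_v\to\F_p$ obtained by composing the reduction with the trace of the residue field. So it has index $p$.
For $v\notin\Sigma\cup\{\infty\}$ and $y\in\LL_v=\OO_v$ we have
$$\Tr\theta(y)=\Tr\bigl(ty^{p^2}-ty^p\bigr)=\Tr\bigl((t-t^p)y^{p^2}\bigr).$$
Hence, for such $v$ the factor of $\Lambda$ is the entire $\OO_v$, unless $v$ is a zero of $t^p-t$. The nonzero function $t^p-t$ has degree $O(M)$. So for every $d$ it has $O(M/d)$ zeros of degree $\ge d$,
while there are only finitely many places of degree $<d$. Thus, it has $o(M)$ distinct zeros, and $[\hat\OO:\Lambda]\le p^{o(M)}$. Since $\A/(F+\hat\OO)$ is a fixed finite group, we obtain
$$|\A/(F+\Lambda)|\le q_\infty^{o(M)}.$$

On the other hand, the finite group $\A/(F+\LL)$ contains $\hat\OO/(\F_q+\LL)$, so its order is at least $q_\infty^M/q$. Therefore, the kernel $K$ of the homomorphism
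$$\A/(F+\LL)\to\A/(F+\Lambda)$$
induced by $\theta$ has order at least $q_\infty^{M-o(M)}$. If $y$ represents an element of $K$, then $\theta(y)\in F+\wp(\hat\OO)+\theta(l)$ for some $l\in\LL$. Replacing $y$ by $y-l$, we see that
every element of $K$ has a representative $y$ such that $\Phi_t(x,y)\in F$ for some $x\in\A$.

Now set $Y=\A\cap\prod_vY_v$. An element $\alpha=\Phi_t(x,y)\in F\cap\Phi_t(\A^2)$ determines $y$ modulo $Y$. So $\alpha\mapsto y$ gives a well defined homomorphism
$$\Sh(t)\to\A/(F+\LL+Y),$$
and we have just seen that its image contains the image of $K$. By Lemma \ref{local-lem}, the image of $Y$ in $\A/\LL$ has order $O(q_\infty^{M/p})$. This implies the required bound.
\end{proof}

\subsection{A group of class two}\label{class-two-sec}

Let $H=\G_a^2$ act on $N=\G_a^3$ by
$$(x,y)\cdot(n_0,n_1,n_2)=\bigl(n_0,\ n_1+\wp(x)n_0,\ n_2+\wp(y)^pn_0\bigr).$$
Then $U=N\rtimes H$ is a split unipotent group over $\F_p$ of dimension $5$ and class $2$.

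\begin{theorem}\label{class-two-thm}
For every global field $F$ of characteristic $p$ and every $t\in F$, there is an irreducible representation of $U(\A)$ which occurs in $L^2([U])$ with multiplicity $|\Sh(t)|$.
In particular, the multiplicities in $L^2([U])$ are unbounded.
\end{theorem}

\begin{proof}
For $\alpha\in\A$ consider the character $\eta_\alpha(n)=\psi(\alpha n_0+n_1+tn_2)$ of $N(\A)$. It is trivial on $N(F)$ if and only if $\alpha\in F$, and
$$\eta_\alpha((x,y)\cdot n)=\eta_{\alpha+\Phi_t(x,y)}(n).$$
Hence, the $H(F)$-orbits in $X_F\cap H(\A)\eta_0$ are numbered by $\Sh(t)$. It remains to apply Propositions \ref{semidirect-prop} and \ref{Sha-prop}.
\end{proof}

\begin{remark}
For odd $p$ the class of $U$ is less than $p$, so $U$ has a Lie ring. The reason why Moore's argument does not apply is that the bracket of this ring is biadditive but not $F$-bilinear.
\end{remark}

\subsection{Classical groups in characteristic $2$}\label{char2-sec}

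In this subsection $p=2$. We are going to realize $\Phi_t$ inside the maximal unipotent subgroups of symplectic and orthogonal groups.

\subsubsection{An algebra with involution}

Let $S=S_t$ be the commutative nilpotent $F$-algebra with the basis $a_1,a_2,b,c_1,c_2$, in which
$$a_1^2=c_1,\qquad a_2^2=c_2,\qquad b^2=tc_1+c_2,$$
and all the other products of basis elements vanish. It has an involution $*$ such that $a_i^*=a_i+c_i$, and $b,c_1,c_2$ are fixed.

\begin{lemma}\label{norm-lem}
Let $R=F$ or $R=\A$, and let $\delta\in R$. The equation $g^*g=1+\delta c_1$ has a solution $g\in1+S\ot R$ if and only if $\delta\in\Phi_t(R^2)$.
\end{lemma}

\begin{proof}
For $g\equiv 1+x_1a_1+x_2a_2+zb$ modulo $c_1$ and $c_2$, we have
$$g^*g=g^2+x_1c_1+x_2c_2=1+(\wp(x_1)+tz^2)c_1+(\wp(x_2)+z^2)c_2.$$
Since $z^2=\wp(z)+z$, the coefficient of $c_2$ vanishes for some $x_2$ exactly when $z=\wp(y)$ with $y\in R$. In this case the coefficient of $c_1$ is $\Phi_t(x_1,y)$.
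\end{proof}

Let $S^+=F\oplus S$, and let $P$ be the free $S^+$-module with the basis $u_1,u_2$. We let $S^+$ act on the dual space $P^\vee$ by $(s\xi)(v)=\xi(s^*v)$, and set $V=P\oplus P^\vee$. Thus, $\dim V=24$.
For $\alpha\in F$ define a quadratic form on $V$ by
$$Q_\alpha(v,\xi)=\xi((1+\alpha c_1)v).$$
For $g\in1+S\ot R$ we have
\begin{equation}\label{Q-eq}
Q_\alpha(gv,g\xi)=\xi(g^*g(1+\alpha c_1)v).
\end{equation}

For a complete flag $\FF$ in $V$, let $\fn(\FF)\sub\End(V)$ be the algebra of nilpotent operators preserving $\FF$, and let $U(\FF)=1+\fn(\FF)$. Set $k=24^2-1$.

\begin{lemma}\label{flags-lem}
There exist complete flags $\FF_0,\ldots,\FF_k$ in $V$ such that $S=\bigcap_i\fn(\FF_i)$.
\end{lemma}

\begin{proof}
We claim that an operator $f$ preserving all $S^+$-submodules of $V$ belongs to $S^+$. Indeed, subtracting an element of $S^+$, we can assume that $fu_1=0$. For $v\in V'=S^+u_2\oplus P^\vee$
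we have $fv=f(u_1+v)=s(u_1+v)$ for some $s\in S^+$. Since $fv\in V'$, this gives $s=0$, so $f$ vanishes on $V'$. In particular, $fu_2=0$, and the same argument with $u_2$ in place of $u_1$ shows that $f$ vanishes on $S^+u_1$.

Every submodule is a term of a complete flag $\FF$ of submodules, and $S\sub\fn(\FF)$ for such a flag. By the claim, the intersection of all these subspaces $\fn(\FF)$ is $S$.
Since $\dim\End(V)=24^2$, it is enough to intersect $24^2$ of them (with repetitions allowed).
\end{proof}

\subsubsection{Maximal unipotent subgroups}

Let $G$ be one of the split groups $\Sp_{2n}$, $\SO_{2n+1}$, $\SO_{2n}$. The stabilizer of a maximal isotropic subspace $W$ has the Levi factor $\GL(W)$, where $\dim W=n$.
In characteristic $2$ its unipotent radical $N(W)$ is commutative, and it has the following description.
\begin{itemize}
\item For $\Sp_{2n}$, it is the space of symmetric tensors $\sigma\in W\ot W$.
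\item For $\SO_{2n}$, it is the span of the tensors $w\ot w'+w'\ot w$, which we call alternating.
\item For $\SO_{2n+1}$, it is the additive group of pairs $(\sigma,w)$, where $\sigma$ is a symmetric tensor, $w\in W$, and $\sigma(\xi,\xi)=\xi(w)^2$ for all $\xi\in W^\vee$.
\end{itemize}
We will only use the following features, common to the three cases. The group $N(W)$ depends functorially on $W$, and a surjection $W\to V$ induces a surjection on $F$-points and on $\A$-points.
There is a functorial homomorphism $\nu\mapsto\sigma(\nu)$ from $N(W)$ to symmetric tensors, whose image on $F$-points and on $\A$-points contains the alternating tensors.

A quadratic form $Q$ defines a functional $\langle Q,\cdot\rangle$ on symmetric tensors: one evaluates on them any bilinear form $\beta$ with $\beta(v,v)=Q(v)$.
The restriction of this functional to alternating tensors determines the polar form $Q(v+v')-Q(v)-Q(v')$.

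\begin{theorem}\label{char2-thm}
Let $F$ be a global field of characteristic $2$, and let $U$ be a maximal unipotent subgroup of one of the split groups $\Sp_{2n}$, $\SO_{2n+1}$, $\SO_{2n}$, where $n\ge 24^3$.
Then the multiplicities in $L^2([U])$ are unbounded.
\end{theorem}

\begin{proof}
The projection to a Levi subgroup maps $U$ onto the corresponding group of any smaller rank, and this map has a section. So by Remark \ref{quot-rem}, we can assume that $n=24^3=(k+1)\dim V$.

Fix $t\in F$ and choose the flags $\FF_i$ as in Lemma \ref{flags-lem}. Let $W=V_k\oplus\dots\oplus V_1\oplus V_0$, where each $V_i$ is a copy of $V$. We equip $W$ with the complete flag that first runs through $\FF_k$ in $V_k$,
then through $\FF_{k-1}$ in $V_{k-1}$, and so on, so that $V_0$ is the top quotient. Then $U\simeq N(W)\rtimes U(W)$, where $U(W)$ is the unipotent group of this flag.
Projecting $N(W)$ to $N(V_0)$, and keeping only the diagonal and the adjacent blocks of $U(W)$, we get a homomorphism
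$$U\to U'=N'\rtimes H, \qquad N'=N(V_0)\times\bigoplus_{i=1}^k\Hom(V_{i-1},V_i),\qquad H=\prod_{i=0}^kU(\FF_i),$$
which is surjective on $\A$-points. For $\alpha\in F$, consider the character
$$\eta_\alpha(\nu,y_1,\ldots,y_k)=\psi\Bigl(\langle Q_\alpha,\sigma(\nu)\rangle+\sum_{i=1}^k\tr y_i\Bigr)$$
of $N'(\A)$, which is trivial on $N'(F)$.

If $\alpha\in F\cap\Phi_t(\A^2)$, then Lemma \ref{norm-lem} and \eqref{Q-eq} give $g\in1+S\ot\A$ with $Q_0\circ g=Q_\alpha$. The element $(g,\ldots,g)$ lies in $H(\A)$ and preserves the traces of $y_i$.
Hence, $\eta_\alpha\in H(\A)\eta_0$.

Conversely, suppose that $\eta_\alpha\circ h=\eta_{\alpha'}$ for some $h=(g_0,\ldots,g_k)\in H(F)$. Then $\tr(g_iyg_{i-1}^{-1})=\tr y$ for all $y\in\End(V)$, so all $g_i$ are equal to the same element $g$.
By Lemma \ref{flags-lem}, $g\in1+S$. Furthermore, $Q_\alpha\circ g$ and $Q_{\alpha'}$ have the same polar form. Since $P$ is a faithful module, \eqref{Q-eq} implies that
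$g^*g(1+\alpha c_1)=1+\alpha'c_1$. Hence, $\alpha'-\alpha\in\Phi_t(F^2)$ by Lemma \ref{norm-lem}.

Thus, $X_F\cap H(\A)\eta_0$ contains at least $|\Sh(t)|$ orbits of $H(F)$. By Proposition \ref{semidirect-prop} and Remark \ref{quot-rem}, some irreducible representation occurs in $L^2([U])$ with multiplicity at least $|\Sh(t)|$.
Since $U$ does not depend on $t$, the assertion follows from Proposition \ref{Sha-prop}.
\end{proof}

Recall that every prime is good for type $A$, and that $2$ is the only bad prime for types $B$, $C$ and $D$. Corollary \ref{radical-cor} and Theorem \ref{char2-thm} together give the following result.

\begin{cor}\label{main-cor}
Let $F$ be a global field of characteristic $p>0$. Fix one of the series $A$, $B$, $C$, $D$, and let $U^{(n)}$ be a maximal unipotent subgroup of the split group of rank $n$ in this series.
If $p$ is good for the series, then $L^2([U^{(n)}])$ is multiplicity free for all $n$. If $p$ is bad, then for every sufficiently large $n$ the multiplicities in $L^2([U^{(n)}])$ are unbounded.
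\end{cor}

\begin{remark}
We made no attempt to optimize the bound on $n$ in Theorem \ref{char2-thm}, and we do not determine the smallest rank in which multiplicity one fails.
Our results also do not cover unipotent radicals in exceptional groups when $p$ is less than the Coxeter number.
\end{remark}

\end{document}
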